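\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title{Recycling labels in down-up chains on multifurcating trees}
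\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S{\o}rensen introduced a label-swapping down-up chain for the $(\alpha,\gamma)$-model on trees with $n$ leaves, and stated that its projections to decorated $k$-trees are Markov chains. We show that this fails whenever $\alpha<1$ and $3\le k\le n-2$. We then give label dynamics for which it holds for all $k$ at once and all $0\le\gamma\le\alpha\le1$. The deleted label is returned to the tree by a heap insertion, and the unlabelled chain is unchanged. For $\alpha<1$ the projected chains converge on the whole time axis to a consistent family of Markov processes, which continue Wright--Fisher diffusions past the loss of a branch point. For the original chain we find the spectrum, the separation distance and the total variation mixing time exactly, for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\N$ containing $1$, let $\T_A$ be the set of non-planar trees with a root of degree one, leaves labelled by $A$, and no vertices of degree two. Write $[n]=\{1,\dots,n\}$. The edges and branch points of a tree are its \emph{parts}. Fix $0\le\gamma\le\alpha\le1$ and give a part $x$ the weight
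\[
w_x=\begin{cases}
1-\alpha&\text{for a leaf edge,}\\
\gamma&\text{for any other edge,}\\
\omega_c:=(c-1)\alpha-\gamma&\text{for a branch point with $c$ children.}
\end{cases}
\]
The weights add up to $\#A-\alpha$. The \emph{growth rule} of Chen, Ford and Winkel~\cite{CFW} attaches a new leaf to a part chosen proportionally to its weight; a one-leaf tree always receives it on its only edge. Inserting the labels of $A$ in increasing order gives a law $\pi_A$ with support $\Sp_A$. We abbreviate $\pi_n=\pi_{[n]}$ and $\Sp_n=\Sp_{[n]}$, and our chains run on $\Sp_n$, $n\ge3$. This is all of $\T_{[n]}$ if $0<\gamma<\alpha<1$, and the set of binary trees if $0<\gamma=\alpha<1$.

The Aldous chain~\cite{Aldous} repeatedly moves a uniform leaf of a binary tree to a uniform edge. Its relaxation time is of order $n^2$~\cite{Aldous,Schweinsberg}, but a given leaf moves after order $n$ steps. To follow branch points on the longer time scale, Forman, Pal, Rizzolo and Winkel~\cite{FPRW} protected small labels by swapping them away before the deletion. S{\o}rensen~\cite{S} extended their down-step to multifurcating trees as follows (see Remark~\ref{rem:misprint}).

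\begin{defi}[Down-step]\label{def:down}
Choose a uniform leaf $I=i$, and let its parent $v$ have $c$ children.
\begin{itemize}
\item If $c=2$, put $J=\max\{i,a,b\}$. Here $a$ is the least label in the other subtree of $v$, and $b$ is the least label that descends from the parent of $v$ but not from $v$, with $b=0$ if there is none.
\item If $c\ge3$, let $i_1<\dots<i_c$ be the least labels in the subtrees of $v$, and let $h\ge3$ be minimal with $i_h\ge i$. Put $J=i_l$ with probability $\alpha/\omega_{c-1}$ for each $h<l\le c$ (with $0/0=0$), and $J=i_h$ otherwise.
\end{itemize}
Exchange the labels $I$ and $J$, and remove the leaf now labelled $J$.
\end{defi}

The $(\alpha,\gamma)$-chain of~\cite{S} then lowers all labels above $J$ by one and inserts leaf $n$ by the growth rule. We call it the \emph{shift chain} and denote its kernel by $K_n$.

Let $\bt|_k$ be the tree spanned by the root and the labels at most $k$, and regard its edges as open paths in $\bt$. A leaf $l>k$ \emph{lies in} the first part of $\bt|_k$ on its way to the root, and a leaf $l\le k$ lies in its own leaf edge. The \emph{mass} $y_x$ is the number of leaves lying in $x$. The pair $Y_k(\bt)=(\bt|_k,\by)$ is the \emph{decorated $k$-tree} of $\bt$, and $\bt|_k$ is its \emph{shape}.

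There are two main statements in~\cite{S}. The first, \cite[Theorem~1.2]{S}, is that the shift chain converges to $\pi_n$. The second, \cite[Theorem~1.4 and Corollary~1.5]{S}, is that each projection $Y_k$ of the chain is Markovian when the initial law is $\pi_n$ conditioned on $Y_k$, and hence in stationarity. This had been proved in~\cite[Theorem~2]{FPRW} for $\alpha=\gamma=\frac12$, for the variant in which the new leaf receives the label $J$. That variant relies on exchangeability of the labels, which the $(\alpha,\gamma)$-model lacks in general. It turns out that the shift does not serve as a substitute.

\begin{thm}\label{thm:fail}
Let $\alpha<1$ and $1\le k<n$. The projection $Y_k$ of the stationary shift chain is a Markov chain if and only if $k\le2$ or $k=n-1$.
\end{thm}

When a label at most $k$ is deleted, the shift brings leaf $k+1$ into the shape, and the past of the masses carries information about where that leaf is. Our main result is that a different relabelling removes this memory for all $k$ simultaneously.

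\begin{defi}[Recycling chain]\label{def:rec}
One step of the \emph{recycling chain}, with kernel $\tK_n$, is as follows.
\begin{enumerate}
\item Perform the down-step, and say that $J=j$.
\item Insert a leaf by the growth rule, with a provisional label $*>n$.
\item Let $l_1<\dots<l_r$ be the labels $l\in\{j+1,\dots,n\}$ such that $l$ and $*$ lie in the same part of the tree spanned by the labels smaller than $l$. Replace the labels $l_1,\dots,l_r,*$ by $j,l_1,\dots,l_r$, respectively.
\end{enumerate}
\end{defi}

The two chains coincide once the labels are erased. Throughout, put
\[
\lambda_k=k(k-1-\alpha).
\]

\begin{thm}\label{thm:main}
Let $0\le\gamma\le\alpha\le1$ and $2\le k\le n$, and let $(T(m))_{m\ge0}$ be the recycling chain.
\begin{enumerate}
\item The law $\pi_n$ is stationary, and $\|\tK_n^m(\bt,\cdot)-\pi_n\|_{\mathrm{TV}}\le n^2(1+\log n)/m$ for all $\bt\in\Sp_n$ and $m\ge1$.
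\item If $T(0)\sim\pi_n(\,\cdot\mid Y_k=z_0)$, then $(Y_k(T(m)))_{m\ge0}$ is a Markov chain started from $z_0$, with kernel
\[
\tK^\bullet_{k,n}(z,\cdot)=\P_{\pi_n}\big(Y_k(T(1))\in\cdot\,\big|\,Y_k(T(0))=z\big).
\]
In particular, in stationarity all decorated projections are Markov chains.
\item In stationarity, each step deletes a label at most $k$ with probability $\lambda_k/\lambda_n$, independently over the steps. The shape $T(m)|_k$ is itself a Markov chain, with kernel $\Id+(\lambda_k/\lambda_n)(\tK_k-\Id)$, where $\tK_2=\Id$.
\end{enumerate}
\end{thm}

With $n^2$ steps per unit of time, the normalised masses converge to a Wright--Fisher diffusion with some negative mutation rates, up to the first time that a leaf edge loses all its mass~\cite{Pal,S}. The purpose of label swapping is to continue beyond that time. For $\alpha=\gamma=\frac12$, a consistent system of continuum $k$-tree evolutions was built from interval partitions in~\cite{Memoir}. We obtain a consistent system for all $\alpha<1$, directly as a limit of the discrete chains.

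Let $\D_k$ be the compact space of pairs $(\bs,\by)$, where $\bs\in\Sp_k$ and $\by$ is a probability vector on the parts of $\bs$ of positive weight. We use the maximum distance between pairs with the same shape and distance $1$ otherwise. Let $\D_k^\circ$ be the subset on which every leaf edge has positive mass. Dividing masses by $n$, we view decorated trees as points of $\D_k$.

\begin{thm}\label{thm:limit}
Let $\alpha<1$ and $k\ge2$. Let $Z^n(t)$ be the state after $\lfloor n^2t\rfloor$ steps of the chain with kernel $\tK^\bullet_{k,n}$ started from $z_n$, where $z_n\to z\in\D_k^\circ$. Then $Z^n$ converges in law in the Skorokhod space $D([0,\infty),\D_k)$ to a time-homogeneous Markov process $Z_k$ started from $z$. At each fixed time, $Z_k$ belongs to $\D_k^\circ$ almost surely.

The law under which $\bs\sim\pi_k$ and $\by$ is Dirichlet with parameters $(w_x)$ is stationary for $Z_k$. The stationary processes can be coupled so that $Z_k$ is the projection of $Z_{k+1}$ for every $k$, and the shape of $Z_k$ is then a Markov chain with generator $\lambda_k(\tK_k-\Id)$.
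\end{thm}

Finally, we make the first main theorem of~\cite{S} quantitative. The total variation and separation distances of the shift chain are
\[
d_n(m)=\max_{\bt\in\Sp_n}\|K_n^m(\bt,\cdot)-\pi_n\|_{\mathrm{TV}},\qquad
s_n(m)=\max_{\bt,\bt'\in\Sp_n}\Big(1-\frac{K_n^m(\bt,\bt')}{\pi_n(\bt')}\Big).
\]
Let $\tau_n$ be a sum of independent geometric variables on $\{1,2,\dots\}$ with success probabilities $\lambda_k/\lambda_n$, $3\le k\le n$. Let $\rho$ be the smallest positive number among $\frac{1-\alpha}{2-\alpha}$, $\frac{\gamma}{2-\alpha}$ and $\frac{\alpha-\gamma}{2-\alpha}$, that is, the smallest atom of $\pi_3$.

\begin{thm}\label{thm:rate}
Exclude the cases $(\alpha,\gamma)=(1,0)$ and $(1,1)$, where $\Sp_n$ is a single tree. For all $n\ge3$ and $m\ge0$ the following hold.
\begin{enumerate}
\item $s_n(m)=\P(\tau_n>m)$.
\item $(1-\rho)s_n(m)\le d_n(m)\le s_n(m)$, with equality on the left whenever $s_n(m)\le1-\rho$.
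\item $K_n$ is diagonalisable. It has the simple eigenvalue $1$ and, for $3\le k\le n$, the eigenvalue $1-\lambda_k/\lambda_n$ with multiplicity $\#\Sp_k-\#\Sp_{k-1}$.
\end{enumerate}
\end{thm}

Hence for every $\varepsilon\le(1-\rho)^2$, which always includes $\varepsilon\le\frac14$, the mixing time is
\[
\min\{m:d_n(m)\le\varepsilon\}=\min\{m:\P(\tau_n>m)\le\varepsilon/(1-\rho)\}.
\]
Since $\tau_n/n^2$ converges in law to $\sum_{k\ge3}\xi_k/\lambda_k$, for independent standard exponentials $\xi_k$, mixing takes order $n^2$ steps and there is no cutoff. F\'eray and Teyssier~\cite{FT} recently found the order $n^2$ for the Aldous chain, which is binary and has no label swapping. Parts (i) and (iii) follow the method of commutation relations of Fulman~\cite{Fulman} and of F\'eray and Rivera-Lopez~\cite{FR}, who treat unlabelled cladograms. Our additions are that such a relation holds for the labelled chain and that the total variation distance can be computed too.

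For the recycling chain we only prove the mixing bound $O(n^2\log n)$ of Theorem~\ref{thm:main}. Theorem~\ref{thm:limit} asserts the simple Markov property and concerns shapes and masses; we do not address the conjecture on metric trees in~\cite{S}.

Section~\ref{sec:prelim} establishes the commutation identities used throughout. Section~\ref{sec:heap} interprets recycling as insertion into a heap and proves parts (i) and (iii) of Theorem~\ref{thm:main}. Section~\ref{sec:dec} proves part (ii) and Theorem~\ref{thm:fail}. Theorems~\ref{thm:rate} and~\ref{thm:limit} are proved in Sections~\ref{sec:rate} and~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Growth processes and urn schemes}
Measures are row vectors, and kernels are composed from left to right. For $\bt\in\T_A$ and $l>\max A$, let $\bt+_xl$ be the tree with leaf $l$ attached to the part $x$, and put
\[
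W_l(\bt,\cdot)=\sum_xw_x\,\delta_{\bt+_xl}.
\]
Let $G_n$ be the growth kernel from $\T_{[n]}$ to $\T_{[n+1]}$, so that $W_{n+1}=(n-\alpha)G_n$ on $\T_{[n]}$. Put $G_{k,n}=G_k\cdots G_{n-1}$. We write $(T_n)$ for the growth process, so $T_n\sim\pi_n$.

A part of $\bt$ \emph{lies in} the part $x$ of $\bt|_k$ if a leaf attached to it would lie in $x$. Let $\tilde y_x$ count the labels greater than $k$ lying in $x$. Every insertion creates weight one, so the parts lying in $x$ have total weight $w_x+\tilde y_x$. Given $T_k$, the parts in which the leaves $k+1,k+2,\dots$ lie are therefore the draws of a P\'olya urn with initial weights $(w_x)$. In particular they are exchangeable, and their frequencies converge to a Dirichlet vector.

We use the following case of the intertwining criterion~\cite{RP}. If Markov kernels or semigroups satisfy $G_{k,n}Q=Q'G_{k,n}$, and a $Q$-chain starts from a law $\nu G_{k,n}$, then its restriction to $[k]$ is a $Q'$-chain started from $\nu$.

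\subsection{An insertion followed by a deletion}
For $\bt\in\T_A$ with $\#A\ge2$, let $\bt^{ij}\in\T_{A\setminus\{j\}}$ be the result of the down-step with $I=i$ and $J=j$, and put
\[
\Delta_{ij}(\bt,\cdot)=\P_{\bt}(J=j\mid I=i)\,\delta_{\bt^{ij}}.
\]
This vanishes unless $j\ge\max\{i,2\}$.

Let $v$ be the parent of $i$ and $e$ the edge below $v$. Call the leaf edge of $i$ \emph{lost}, and also call $v$ and $e$ lost if $v$ is binary. The other parts $x$ of $\bt$ correspond bijectively to the parts $x'$ of $\bt^{ij}$. Put $\kappa_x=1-\alpha$ for the leaf edge of $i$, put
\[
(\kappa_v,\kappa_e)=\begin{cases}(\alpha-\gamma,\gamma)&\text{if $v$ is binary,}\\(\alpha,0)&\text{otherwise,}\end{cases}
\]
and put $\kappa_x=0$ elsewhere. Then $\sum_x\kappa_x=1$. This unit of weight also underlies the stationarity proofs in~\cite[Lemma~4]{FPRW} and~\cite[Lemma~4.5]{S}.

\begin{lemma}\label{lem:comm}
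Let $i,j\in A$ and $l>\max A$, and let $x$ be a part of $\bt$.
\begin{enumerate}
\item $w_x\Delta_{il}(\bt+_xl,\cdot)=\kappa_x\delta_{\bt}$.
\item $w_x\Delta_{ij}(\bt+_xl,\cdot)$ is zero if $x$ is lost, and otherwise equals
\[
\P_{\bt}(J=j\mid I=i)\,w_{x'}\,\delta_{\bt^{ij}+_{x'}l}.
\]
\end{enumerate}
Consequently, on $\T_A$,
\begin{equation}\label{eq:comm}
W_l\Delta_{il}=\Id,\qquad W_l\Delta_{ij}=\Delta_{ij}W_l,\qquad W_l\Delta_{ll}=(\#A-\alpha)\Id.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x$ is lost, so $w_x=\kappa_x$. According as $x$ is the leaf edge of $i$, $v$ or $e$, we have $a=l$, $i_3=l$ or $b=l$ in $\bt+_xl$. Thus $J=l$, and the down-step returns $\bt$.

Suppose that $x=v$ has $c\ge3$ children. After multiplication by $w_v=\omega_c$, the law of $J$ in $\bt+_vl$ gives weight $\alpha$ to $l$, in which case the down-step returns $\bt$. It also gives weight $\alpha$ to each of $i_{h+1},\dots,i_c$ and weight $\omega_{h-1}$ to $i_h$. These last weights are $\omega_{c-1}=w_{v'}$ times the law of $J$ in $\bt$.

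For any other $x$, the insertion changes neither the number of children of $v$ nor the least labels used in Definition~\ref{def:down}, since $l$ is the largest label. The law of $J$ is unchanged, the two operations commute, and $w_{x'}=w_x$.

Summing over $x$ gives the first two identities in~\eqref{eq:comm}. The third holds because $I=l$ forces $J=l$.
\end{proof}

Let $D_n$ be the down-step followed by the increasing relabelling with $[n-1]$. Thus $K_n=D_nG_{n-1}$ and $K_2=\Id$.

\begin{cor}\label{cor:comm}
For $n\ge2$ we have $\pi_nD_n=\pi_{n-1}$ and
\begin{equation}\label{eq:GD}
\lambda_{n+1}G_nD_{n+1}=(\lambda_{n+1}-\lambda_n)\Id+\lambda_nD_nG_{n-1}.
\end{equation}
\end{cor}

\begin{proof}
Sum~\eqref{eq:comm} over $i,j$ with $A=[n]$ and $l=n+1$, and use $\lambda_{n+1}-\lambda_n=2n-\alpha$. This gives~\eqref{eq:GD}. Applying $\pi_n$ to both sides gives the first claim by induction.
\end{proof}

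In particular the down-step preserves supports. From now on, all trees belong to the sets $\Sp_A$.

\begin{rem}\label{rem:misprint}
The probabilities printed in~\cite[Definition~1.1]{S} for $c\ge3$ do not add up to one. Ours are those produced by the semi-planar construction in~\cite[Definition~5.1]{S}. There, subtree $l>h$ supplies $J$ if it enters a designated gap of weight $\alpha$ next to $i$ and no later subtree does. This has probability
\[
\frac{\alpha}{\omega_{l-1}}\prod_{l<l'\le c}\Big(1-\frac{\alpha}{\omega_{l'-1}}\Big)=\frac{\alpha}{\omega_{c-1}}.
\]
The counterexample in Theorem~\ref{thm:fail} does not depend on these values.
\end{rem}

\section{A down-up chain that recycles labels}\label{sec:heap}

We give each part of a tree an \emph{address}, which is a finite word. The edge of the one-leaf tree has the empty address. Suppose that a leaf is attached to the part with address $u$.
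\begin{itemize}
\item If this part is an edge, then the new leaf edge, the new branch point, the lower half and the upper half receive the addresses $u1,u2,u3,u4$.
\item If it is a branch point, then the new leaf edge receives $u1$ and the branch point receives $u2$.
\end{itemize}
The new addresses are the \emph{children} of $u$, and all other parts keep their addresses. An address determines the type of its part, including the number of children of a branch point. It therefore determines a weight $w(u)$.

Build $\bt\in\Sp_A$ by inserting its labels in increasing order, and let $u_l$ be the address at which $l\ne1$ is inserted. The result is a \emph{heap}: a set of addresses, closed under taking parents, labelled bijectively by $A\setminus\{1\}$ so that labels increase from parent to child. Each heap encodes exactly one tree. (This presents the growth process as a trickle-down process in the sense of~\cite{EGW}.) We need three properties.
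\begin{enumerate}[label=(H\arabic*)]
\item The heap of $\bt|_k$ is obtained by discarding the labels above $k$. The parts of $\bt|_k$ are the minimal unoccupied addresses of that heap. A leaf $l>k$ lies in the part with address $u$ if and only if $u$ is a prefix of $u_l$.
\item $\pi_A(\bt)$ is the product of $w(u)$ over the non-empty occupied addresses, divided by $\prod_{p=2}^{\#A-1}(p-\alpha)$.
\item Two heaps on the same set of addresses encode the same tree up to labels, with the leaves matched by their addresses.
\end{enumerate}
The first two are immediate. For the third, insertions into distinct parts commute, and any two increasing orderings of the addresses are connected by exchanges of consecutive incomparable addresses.

For $j\notin A$, let $U_j$ be the kernel from $\Sp_A$ to $\T_{A\cup\{j\}}$ given by steps (ii) and (iii) of Definition~\ref{def:rec}. Say that the new leaf is attached at address $u$. By (H1), the labels $l_1<\dots<l_r$ are those above $j$ that sit at ancestors of $u$. Move each of them one step towards $u$, and put $j$ in the place that is left free. The result is a heap, and by (H3) it encodes the relabelled tree. This is the usual insertion into a heap~\cite{Williams}.

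Its inverse is the sliding move of Sch\"utzenberger~\cite{Sch}. Given the heap of a tree $\bt$ labelled by $A\cup\{j\}$, put $l_0=j$. Let $l_{p+1}$ be the least label at a child of $u_{l_p}$, and stop at the first $l_r$ whose address has no occupied child. Remove $j$ and move $l_p$ to $u_{l_{p-1}}$ for $1\le p\le r$, which vacates $u_{l_r}$. Since we always promote the least child, the result is a heap. Denote its tree by $\sigma_j\bt$.

\begin{lemma}\label{lem:heap}
If $\nu$ has density $f$ with respect to $\pi_A$, then $\nu U_j$ has density $f\circ\sigma_j$ with respect to $\pi_{A\cup\{j\}}$. Moreover, the following hold for $\bt\in\Sp_{A\cup\{j\}}$.
\begin{enumerate}
\item If $j>k$, then $(\sigma_j\bt)|_k=\bt|_k$, and each label $l\ne j$ lies in the same part of this shape in $\bt$ and in $\sigma_j\bt$.
\item If $j\le k$, then $(\sigma_j\bt)|_k=\sigma_j(\bt|_k)$. Let $u$ be the address vacated in passing from $\bt|_k$ to $\sigma_j(\bt|_k)$. The labels above $k$ that lie in children of $u$ in $\bt$ lie in $u$ in $\sigma_j\bt$. All other labels above $k$ lie in parts with unchanged addresses.
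\end{enumerate}
\end{lemma}

\begin{proof}
After an insertion at $u$, each moved label is smaller than its new siblings, because it used to be their parent. So the sliding path from $j$ leads to $u$, and sliding undoes the insertion. Conversely, after sliding, the labels above $j$ at ancestors of the vacated address are exactly $l_1,\dots,l_r$, so insertion there undoes the sliding.

Thus insertion is a bijection between pairs (tree labelled by $A$, part) and trees labelled by $A\cup\{j\}$. It adds just the address $u$ to the occupied set. By (H2),
\[
\pi_A(\bt')\,U_j(\bt',\bt)=\pi_{A\cup\{j\}}(\bt)\,\mathbf 1\{\sigma_j\bt=\bt'\},
\]
which is the first claim.

If $j>k$, the whole sliding path extends the address of the part of $\bt|_k$ in which $j$ lies. This gives (i) by (H1). If $j\le k$, let $l_p$ be the last label at most $k$ on the path. Then $l_0,\dots,l_p$ is the sliding path of $\bt|_k$ and $u=u_{l_p}$. The rest of the path only moves labels between addresses with prefix $u$. This gives (ii).
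\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
Put $M_n^j=(n-1-\alpha)\sum_i\Delta_{ij}U_j$ on $\Sp_n$. This is $\lambda_n$ times the contribution of the event $\{J=j\}$ to $\tK_n$. For $j\le n$, the density formula and Lemma~\ref{lem:heap}(ii) with $k=n$ show that $U_j$ commutes with inserting $n+1$ by the growth rule. Also $U_{n+1}=G_n$. Hence~\eqref{eq:comm} gives
\begin{equation}\label{eq:M}
G_nM_{n+1}^j=M_n^jG_n\quad(j\le n),\qquad G_nM_{n+1}^{n+1}=(\lambda_{n+1}-\lambda_n)G_n.
\end{equation}
Summing over $j$ and iterating, we get
\begin{equation}\label{eq:inter}
\lambda_nG_{k,n}(\tK_n-\Id)=\lambda_k(\tK_k-\Id)G_{k,n}.
\end{equation}
The case $k=2$ says that $\pi_n$ is stationary. The intertwining criterion then gives the kernel of the shape. By~\eqref{eq:M},
\[
\pi_n\sum_{j\le k}M_n^j=\lambda_k\pi_k\tK_kG_{k,n}=\lambda_k\pi_n.
\]
So in stationarity the event $\{J\le k\}$ has probability $\lambda_k/\lambda_n$ and is independent of the next tree. Iterating proves (iii).

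With probability $1/k$, a step of $\tK_k$ selects leaf $k$, removes it and applies $G_{k-1}$. By~\eqref{eq:inter}, one step of $\tK_n$ therefore turns a law $\nu G_{k,n}$ with $k\ge3$ into
\[
(1-\theta_k)\,\nu'G_{k,n}+\theta_k\,\nu''G_{k-1,n},\qquad\theta_k=\frac{\lambda_k}{k\lambda_n},
\]
for some laws $\nu'$ and $\nu''$. Every initial law has this form with $k=n$, and for $k=2$ the only such law is $\pi_n$. Hence $\tK_n^m(\bt,\cdot)\ge\P(\tau'\le m)\pi_n$, where $\tau'$ is a sum of independent geometric variables with parameters $\theta_3,\dots,\theta_n$. Now
\[
\E\tau'=\lambda_n\sum_{k=3}^n\frac1{k-1-\alpha}\le n^2(1+\log n),
\]
and Markov's inequality gives (i).
\end{proof}

\section{Markov chains on decorated trees}\label{sec:dec}

Fix $k\ge2$. As in~\cite{FPRW,S}, we pass through the \emph{collapsed tree} $C_k(\bt)=(\bs,\bx)$, where $\bs=\bt|_k$ and $x_l$ is the part in which the label $l>k$ lies. Call a law on $\Sp_A$ \emph{regular} if its density with respect to $\pi_A$ is a function of $C_k$. Equivalently, it is a mixture of the laws $\pi_A(\,\cdot\mid C_k=(\bs,\bx))$. If $A=[n]\setminus\{j\}$ with $j\le k$, the shape has $k-1$ leaves and its label set reveals $j$.

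\begin{lemma}\label{lem:down}
Let $T$ have a regular law on $\Sp_n$ with $Y_k(T)=z$ almost surely, and let $T^\downarrow$ be the result of the down-step. Given $J$, the law of $T^\downarrow$ is regular. The law of $Y_k(T^\downarrow)$ depends only on $z$.
\end{lemma}

\begin{proof}
We may assume that $C_k(T)=(\bs,\bx)$ is fixed. Write $z=(\bs,\by)$. Let $W_l^x$ be the restriction of $W_l$ to insertions lying in $x$. The law of $T$ is proportional to
\[
\mu=\delta_{\bs}W_{k+1}^{x_{k+1}}\cdots W_n^{x_n}.
\]
On decorated trees, $W_l^x$ multiplies by $w_x+\tilde y_x$ and adds one to $y_x$. These actions do not depend on $l$, and they commute. In particular the total mass of $\mu$ depends only on $z$.

We compute $\mu\Delta_{ij}$ by moving $\Delta_{ij}$ to the left. For $l>\max\{j,k\}$, Lemma~\ref{lem:comm}(ii) matches the insertions of $l$ before the down-step with those after it, preserving weights. Suppose that $l$ lies in $x$ before the step exactly when it lies in a set $P$ of parts afterwards. Then we may replace $W_l^x\Delta_{ij}$ by $\Delta_{ij}\sum_{p\in P}W_l^p$.

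If $j>k$, we eventually reach $W_j^{x_j}\Delta_{ij}$. This returns the tree to which it is applied, times a factor $\theta$. For $i<j$, Lemma~\ref{lem:comm}(i) shows that $\theta$ is the sum of $\kappa$ over the parts lying in $x_j$. For $i=j$, it is the total weight of those parts.

\smallskip
\textbf{Case A: the part $x$ in which $i$ lies contains a label above $k$.}
Here $J>k$. This is clear if $i>k$. If $i\le k$, the parent of $i$ is an inner vertex of the leaf edge $x$, so all its other subtrees carry only labels above $k$. The set of leaves of which $J$ is the minimum in Definition~\ref{def:down} therefore contains no label at most $k$, and so it lies in $x$. Hence the shape is unchanged, every remaining leaf stays in its part, and $y_x$ decreases by one.

Let $x_j=x$. For $i<j$ we have $\theta=1$ if $x$ contains a label strictly between $k$ and $j$, and $\theta=1-\alpha$ otherwise. For $i=j$, the factor is $w_x$ plus the number of such labels. So $\theta$ is determined by $(\bs,\bx)$, and $\mu\Delta_{ij}$ is $\theta$ times the product defining $\mu$ with its $j$th factor omitted.

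\smallskip
In the remaining cases, $i\le k$ and its leaf edge, also denoted $i$, has mass one. Its parent $v$ is then a branch point of $\bs$. Let $e$ be the edge of $\bs$ below $v$. By Definition~\ref{def:down}, either $J\le k$, or $J$ lies in $v$ or in $e$.

\smallskip
\textbf{Case B1: $j\le k$.}
If some $x_l$ is a lost part of $\bs$, then the first such leaf is attached to a lost part, and $\mu\Delta_{ij}=0$ by Lemma~\ref{lem:comm}(ii). Otherwise the leaves in $x$ end up in $x'$, and
\[
\mu\Delta_{ij}=\delta_{\bs}\Delta_{ij}W_{k+1}^{x'_{k+1}}\cdots W_n^{x'_n}.
\]

\textbf{Case B2: $j>k$ and $x_j=v$.}
Label $i$ passes to the subtree of $v$ with least label $j$, and the shape is again $\bs$. The leaves that were in $v$ are now in $v$ or $i$, and the others stay in their parts. So $\mu\Delta_{ij}$ is obtained from $\mu$ by replacing $W_j^v$ with $\theta$ and each later $W_l^v$ with $W_l^v+W_l^i$. Here $\theta=\alpha-\gamma$ if $v$ is binary in $\bs$ and $j$ is the least label lying in $v$, and $\theta=\alpha$ otherwise.

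\smallskip
\textbf{Case B3: $j>k$ and $x_j=e$.}
This contributes only if $v$ is binary in $\bs$ and $y_v=0$. The highest inner vertex of $e$ takes over the role of $v$, and the shape is again $\bs$. The leaves that were in $e$ are now in $e$, $v$ or $i$. So we replace $W_j^e$ with $\gamma$ and each later $W_l^e$ with $W_l^e+W_l^v+W_l^i$.

\smallskip
In every case, expanding the sums writes $\mu\Delta_{ij}$ as a non-negative combination of products of the same form as $\mu$. This proves regularity.

In Case A, the part $x$ is selected with probability $y_x/n$, and this determines $Y_k(T^\downarrow)$. In Case B1, the image of $\mu\Delta_{ij}$ under $Y_k$ depends only on $z$, $i$ and $j$, because the factors commute on decorated trees. In Cases B2 and B3 it depends, for the same reason, only on $z$, $i$ and the rank of $j$ among the labels in $v$, respectively $e$. Summing over that rank proves the second claim.
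\end{proof}

\begin{lemma}\label{lem:up}
Let $T'$ have a regular law on $\Sp_{[n]\setminus\{j\}}$ with $Y_k(T')=z$ almost surely, and obtain $T$ from $T'$ by $U_j$. Then the law of $T$ is regular, and the law of $Y_k(T)$ depends only on $z$.
\end{lemma}

\begin{proof}
Assume again that $C_k(T')=(\bs,\bx)$ is fixed. By Lemma~\ref{lem:heap}, $T$ has the law $\pi_n$ conditioned on $C_k(\sigma_jT)=(\bs,\bx)$, and $C_k\circ\sigma_j$ is a function of $C_k$. So this law is regular.

The new leaf falls in the part $x$ of $\bs$ with probability $(w_x+\tilde y_x)/(n-1-\alpha)$. If $j>k$, the shape is unchanged and $y_x$ increases by one, whatever the value of $j$.

If $j\le k$, then $T|_k$ is the result of inserting $j$ into the heap of $\bs$ at $x$. Given this shape, Lemma~\ref{lem:heap}(ii) describes $T$ as the growth process from $T|_k$, conditioned as follows: the labels with $x_l=x$ fall in children of $x$, and each other label $l$ falls in the part with the address of $x_l$. Thus $\tilde y_x$ labels are shared among the children of $x$ by a P\'olya urn started from their weights, and the other counts are unchanged. This description involves only $z$.
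\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\mathcal R(z)$ be the set of regular laws on $\Sp_n$ carried by $\{Y_k=z\}$. Let $\nu\in\mathcal R(z)$. Apply Lemma~\ref{lem:down}, condition on $J$ and $Y_k(T^\downarrow)$, and apply Lemma~\ref{lem:up}. This shows that $\nu\tK_n$ is regular and that its image under $Y_k$ is the same for all $\nu\in\mathcal R(z)$. Taking $\nu=\pi_n(\,\cdot\mid Y_k=z)$ identifies the image as $\tK^\bullet_{k,n}(z,\cdot)$.

Conditioning a regular law on $Y_k=z'$ gives an element of $\mathcal R(z')$. By induction, given $Y_k(T(0)),\dots,Y_k(T(m))$, the law of $T(m)$ belongs to $\mathcal R(Y_k(T(m)))$. The claim follows, in fact for every regular initial law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
The map $Y_1$ is constant and $Y_{n-1}$ is injective, so these two cases are trivial. For $k=2$, Lemma~\ref{lem:up} remains true with $U_j$ replaced by the shift followed by $G_{n-1}$. Indeed, for $j>2$ this appends one urn draw to $\bx$. For $j=2$ the only regular law is $\pi_{[n]\setminus\{2\}}$, and it is sent to $\pi_n$. The preceding proof therefore applies.

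Now let $3\le k\le n-2$. Let $\bs\in\Sp_k$ be the comb in which each label is inserted on the leaf edge of its predecessor. We use two decorated trees with shape $\bs$.
\begin{itemize}
\item In $z_0$, all $n-k$ further leaves lie in leaf edge $k$.
\item In $z_1$, one of them lies in leaf edge $1$ and the rest lie in leaf edge $k$.
\end{itemize}
Say that a tree is \emph{low} if leaf $1$ is a child of the branch point nearest the root. Let $F$ be the set of decorated trees whose shape is not low. Write $Y(m)$ for the projection of the stationary shift chain $T(m)$.

Since $\alpha<1$, we have $\P(Y(0)=z_0,Y(1)=z_1)>0$: select leaf $n$ and reinsert it on leaf edge $1$. Also $\P(Y(1)=z_1,Y(2)\in F)>0$. Indeed, with positive probability $Y(1)=z_1$ and the sibling of leaf $1$ is $k+1$. Selecting $I=2$ then gives $J=3$, and the shift gives that sibling the label $k$.

Suppose, however, that $Y(0)=z_0$ and $Y(1)=z_1$. After the first down-step the tree is still low. This is clear if $I\ne1$. If $I=1$, then $J=2$, and leaf $2$ is a child of the branch point that becomes nearest to the root. Hence the sibling of leaf $1$ in $T(1)$ must be the newly inserted leaf $n$.

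In the second step, $I\in\{1,n\}$ gives $J=n$, and the shape is unchanged. Any other $I$ gives $1<J<n$. After the shift, the branch point nearest the root then has a subtree with label set $\{1,n-1\}$. Since $n-1>k$, the new shape is low. Therefore
\[
\P(Y(0)=z_0,\ Y(1)=z_1,\ Y(2)\in F)=0,
\]
which contradicts the Markov property.
\end{proof}

\begin{rem}
The step that fails in~\cite{S} is Lemma~8.2 there. When $J\le k$, the next decorated tree of the shift chain depends on $x_{k+1}$, which is not a function of the current decorated tree.
\end{rem}

\section{Convergence to stationarity}\label{sec:rate}

Put $q_k=\lambda_k/\lambda_n$ for $3\le k\le n$, and $q_2=0$. Let $(N_m)$ be the chain on $\{2,\dots,n\}$ that starts from $n$ and moves from $k$ to $k-1$ with probability $q_k$, staying put otherwise. Its hitting time of $2$ has the law of $\tau_n$. Write $p_k(m)=\P(N_m=k)$ and $D_{n,k}=D_n\cdots D_{k+1}$.

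Multiplying~\eqref{eq:GD} by $G_n$ on the right and iterating gives~\eqref{eq:inter} with $K$ in place of $\tK$. That is,
\begin{equation}\label{eq:flag}
G_{k,n}K_n=(1-q_k)G_{k,n}+q_kD_kG_{k-1,n},\qquad2\le k\le n.
\end{equation}
By induction on $m$,
\begin{equation}\label{eq:mix}
K_n^m=\sum_{k=2}^np_k(m)\,D_{n,k}G_{k,n}.
\end{equation}
This is a tree analogue of the expansion of Ethier and Griffiths~\cite{EG} for Fleming--Viot processes.

\begin{lemma}\label{lem:lc}
For every $m\ge0$, $p_3(m)\ge p_2(m)(1-p_2(m))$.
\end{lemma}

\begin{proof}
We show that $p_k(m)$ is log-concave in $k$. Its support is an interval. The sequence $\bar q_k=1-q_k$ is non-negative and concave, because $\lambda_k$ is convex and $\lambda_4-2\lambda_3=2\alpha\ge0$.

Put $b_k=p_k/(q_{k+1}\cdots q_n)$ and $b_{n+1}=0$. One step replaces $b_k$ by $b_k'=\bar q_kb_k+b_{k+1}$. For $3\le k<n$,
\begin{align*}
(b_k')^2-b'_{k-1}b'_{k+1}={}&(\bar q_k^2b_k^2-\bar q_{k-1}\bar q_{k+1}b_{k-1}b_{k+1})+(b_{k+1}^2-b_kb_{k+2})\\
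&+\big((2\bar q_k-\bar q_{k+1})b_kb_{k+1}-\bar q_{k-1}b_{k-1}b_{k+2}\big).
\end{align*}
If $b$ is log-concave, then $b_{k-1}b_{k+2}\le b_kb_{k+1}$, and all three brackets are non-negative. So $b$ is log-concave at all times. Since $q_k$ increases, $q_{k+1}\cdots q_n$ is log-concave in $k$, and hence so is $p$. In particular $p_2p_{k+1}\le p_3p_k$ for $k\ge2$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Starting from the two-leaf tree, form a sequence $(\br_k)$ by always inserting in one of the following places: the branch point; the root edge; leaf edge $1$; the leaf edge of the largest label. The four choices give the four trees $\br_3\in\T_{[3]}$, and $\br_k\in\Sp_k$ whenever $\br_3\in\Sp_3$.

In each case $D_k(\br_k,\br_{k-1})=1$ for $k\ge3$. For the star this is clear. In the three combs, selecting $i$ gives respectively
\[
J=\min\{\max\{i+1,3\},k\},\qquad
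J=\begin{cases}k,&i=1,\\ i,&i>1,\end{cases}\qquad
J=\min\{i+1,k\},
\]
and the relabelled tree is $\br_{k-1}$. Write $s=\P(\tau_n>m)=1-p_2(m)$. By~\eqref{eq:mix}, $K_n^m(\br_n,\cdot)$ is $(1-s)\pi_n$ plus a measure of mass $s$ carried by $\{\bt:\bt|_3=\br_3\}$.

\smallskip
(i) The term $k=2$ of~\eqref{eq:mix} gives $K_n^m(\bt,\cdot)\ge(1-s)\pi_n$, so $s_n(m)\le s$. Since $\#\Sp_3\ge2$, equality is attained by starting from $\br_n$ and taking a target $\bt'$ with $\bt'|_3\ne\br_3$.

\smallskip
(ii) The same minorisation gives $d_n(m)\le s$. Choosing $\pi_3(\br_3)=\rho$ and testing the event $\{\bt|_3=\br_3\}$ gives $d_n(m)\ge(1-\rho)s$.

Now suppose that $s\le1-\rho$. Then $p_3\ge\rho s$ by Lemma~\ref{lem:lc}. Let $B\subset\Sp_n$ and $\beta=\pi_n(B)$. For $\bs\in\Sp_3$ we have $G_{3,n}(\bs,B)\le\min\{1,\beta/\rho\}$. So~\eqref{eq:mix} gives, for every $\bt$,
\[
K_n^m(\bt,B)-\beta\le s-p_3-s\beta+p_3\min\{1,\beta/\rho\}.
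\]
The right-hand side is non-decreasing for $\beta\le\rho$ and non-increasing afterwards. Its value at $\beta=\rho$ is $(1-\rho)s$.

\smallskip
(iii) Let $V_k$ be the space of signed measures $\nu G_{k,n}$. These spaces increase with $k$, and $\dim V_k=\#\Sp_k$ because restriction to $[k]$ recovers $\nu$. By~\eqref{eq:flag}, $K_n$ fixes $V_2$ and acts on $V_k/V_{k-1}$ as multiplication by $1-q_k$. These scalars are distinct, so $K_n$ is diagonalisable with the stated multiplicities.
\end{proof}

\section{A consistent system of diffusive limits}\label{sec:limit}

In this section $\alpha<1$, and constants may depend on $k$, $\alpha$ and $\gamma$. We start with the stationary case. We couple all values of $n$, in the spirit of the lookdown construction of Donnelly and Kurtz~\cite{DK}.

\begin{lemma}\label{lem:stat}
For each $k\ge2$, the stationary chain with kernel $\tK^\bullet_{k,n}$, run with $n^2$ steps per unit of time, converges in law in $D([0,\infty),\D_k)$ to a stationary process $Z_k^*$. At each fixed time, $Z_k^*$ is almost surely continuous and has the Dirichlet mixture law of Theorem~\ref{thm:limit}. The limits can be coupled so that $Z_k^*$ is the projection of $Z_{k+1}^*$, and the shape of $Z_k^*$ has generator $\lambda_k(\tK_k-\Id)$.
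\end{lemma}

\begin{proof}
Let $X_n$ be the stationary recycling chain with steps at the times of an independent Poisson process of rate $\lambda_n$. By~\eqref{eq:inter} and the intertwining criterion, $X_{n+1}|_n$ has the law of $X_n$ as a process. By Kolmogorov's extension theorem on the path spaces, we may assume that $X_{n+1}(t)|_n=X_n(t)$ for all $n$ and $t$.

In the growth process, given $T_k$, the sequence $(w_x+\tilde y_x)/(n-\alpha)$, $n\ge k$, is a martingale. Its increment from $n$ to $n+1$ is at most $1/n$ in absolute value, and it differs from $y_x/n$ by $O(1/n)$. For $2^r\ge k$, let $B_r$ be the set of $\bt\in\Sp_{2^{r+1}}$ such that $Y_k(\bt|_n)$ and $Y_k(\bt|_{2^r})$ are more than $2^{-r/3}$ apart in $\D_k$ for some $2^r\le n\le2^{r+1}$. The maximal Azuma--Hoeffding inequality gives
\[
\pi_{2^{r+1}}(B_r)\le C\exp(-c\,2^{r/3}).
\]
The process $X_{2^{r+1}}$ makes on average at most $4^{r+1}t$ steps by time $t$, and after each step its law is stationary. So it visits $B_r$ by time $t$ with probability at most $(1+4^{r+1}t)\pi_{2^{r+1}}(B_r)$. These bounds are summable in $r$. By Borel--Cantelli, almost surely $Y_k(X_n(\cdot))$ converges locally uniformly, for every $k$.

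The limit $Z_k^*$ is c\`adl\`ag and stationary, and it is continuous wherever all the $X_n$ are. Its shape is $X_k$, and its marginal law is the limit of the urn. Consistency passes to the limit, since the projection $\D_{k+1}\to\D_k$ just adds certain masses.

Finally, consider the piecewise linear time change sending $m/n^2$ to the $m$th Poisson time. Since $\lambda_n/n^2\to1$, it tends to the identity locally uniformly in probability. This gives Skorokhod convergence of the discrete-time chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $z=(\bs,\by)$. Let $0<\delta\le1$ and $m_n=\lfloor n^2\delta\rfloor$. We show that the chain barely moves before step $m_n$, and that from then on it is close to a reweighted stationary chain.

\smallskip
\textbf{Step 1: short times.}
Let $\zeta$ be the first time at which some leaf edge contains only one leaf. All steps up to time $\zeta$ fall under Case A of Lemma~\ref{lem:down}. In such a step the shape is unchanged, a uniform leaf is removed from its part, and a leaf is added by the urn rule. This description holds for both the shift and the recycling chain, from any initial tree.

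Each such step changes a normalised mass by at most $1/n$, with conditional mean $O(n^{-2})$. Let $\eta>0$ be less than half the smallest leaf mass of $z$. Doob's inequality for the masses stopped at $\zeta$ gives
\begin{equation}\label{eq:short}
\limsup_{n\to\infty}\P\Big(\zeta\le m_n\ \text{ or }\ \sup_{t\le\delta}\operatorname{dist}(Z^n(t),z)>\eta\Big)\le C\delta/\eta^2.
\end{equation}

\textbf{Step 2: the law at step $m_n$.}
Start the shift chain from any tree with decoration $z_n$. By Step~1, its decoration at step $m_n$ and $Z^n(\delta)$ have laws within total variation distance $\P(\zeta\le m_n)$. We analyse the former using~\eqref{eq:mix}.

We have $\P(N_{m_n}\le j)\to\P(\sum_{l>j}\xi_l/\lambda_l\le\delta)$ for $j\ge2$. As $\sum_l1/\lambda_l<\infty$, it follows that $N_{m_n}$ converges in law to a finite variable $N(\delta)$. Moreover $N(\delta)\to\infty$ in probability as $\delta\to0$.

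The kernel $D_{n,j}$ retains a uniform set of $j$ leaves, up to labels. Let $\bv$ count these leaves in each part of $\bs$. As $n\to\infty$, the law of $\bv$ tends to the multinomial law with parameters $j$ and $\by$. If $\bv$ is positive on every leaf edge, then all the down-steps fall under Case A, and the resulting decorated tree is $(\bs,\bv)$. In the limit, the probability that this condition fails is at most $\sum_{i\le k}\E(1-y_i)^{N(\delta)}$, which vanishes as $\delta\to0$.

Truncating to finitely many $\bv$ and normalising, we obtain a finitely supported probability law $\beta_\delta$ and a number $\epsilon(\delta)$ with the following properties. They depend on $z$ but not on the sequence $(z_n)$, and $\epsilon(\delta)\to0$ as $\delta\to0$. The law of $Z^n(\delta)$ is within total variation distance $\epsilon(\delta)+o(1)$ of
\begin{equation}\label{eq:approx}
\sum_{\bv}\beta_\delta(\bv)\,\P\big(Y_k(T_n)\in\cdot\,\big|\,H_{\bv}\big),\qquad H_{\bv}=\{Y_k(T_{|\bv|})=(\bs,\bv)\},
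\end{equation}
where $|\bv|=\sum_xv_x$.

By Bayes' formula, \eqref{eq:approx} has density
\[
g_{\delta,n}(\cdot)=\sum_{\bv}\beta_\delta(\bv)\frac{\P(H_{\bv}\mid Y_k(T_n)=\cdot\,)}{\P(H_{\bv})}
\]
with respect to the stationary law of the decorated chain. The numerators vanish for shapes other than $\bs$. For the shape $\bs$ they are multivariate hypergeometric probabilities with fixed sample sizes, by exchangeability of the urn. These approach their multinomial counterparts uniformly. Hence $g_{\delta,n}-g_\delta\to0$ uniformly for some continuous function $g_\delta$ on $\D_k$.

\smallskip
\textbf{Step 3: convergence.}
Let $\widehat Z^n$ equal $z$ before time $m_n/n^2$, and afterwards follow the decorated chain started from~\eqref{eq:approx}. That chain is the stationary one, weighted by $g_{\delta,n}$ of its initial state. By Lemma~\ref{lem:stat}, $\widehat Z^n$ converges in law to a process $\widehat Z^\delta$. This process equals $z$ on $[0,\delta)$ and then follows $Z_k^*$ weighted by $g_\delta(Z_k^*(0))$.

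By Step~2 and the Markov property, we can couple $Z^n$ and $\widehat Z^n$ to agree from time $m_n/n^2$ onwards, except with probability $\epsilon(\delta)+o(1)$. Together with~\eqref{eq:short}, this gives
\[
\limsup_{n\to\infty}\P\Big(\sup_{t\ge0}\operatorname{dist}(Z^n(t),\widehat Z^n(t))>\eta\Big)\le\epsilon(\delta)+C\delta/\eta^2.
\]
The Skorokhod topology has a complete separable metric dominated by the uniform distance~\cite[Section~3.5]{EK}. Letting $\delta\to0$ and then $\eta\to0$, we see that the laws of $Z^n$ are Cauchy in the associated Prokhorov metric. So $Z^n$ converges in law to a process $Z_k$. Its law depends only on $z$, because that of $\widehat Z^\delta$ does.

\smallskip
\textbf{Step 4: the Markov property.}
Agreement of two paths on $(\delta,\infty)$ is a closed condition. A subsequential limit of the above coupling therefore makes $Z_k$ and $\widehat Z^\delta$ agree on $(\delta,\infty)$ with probability at least $1-\epsilon(\delta)$. For fixed $t>\delta$, Lemma~\ref{lem:stat} shows that $\widehat Z^\delta$ is almost surely continuous at $t$, with value in $\D_k^\circ$. Letting $\delta\to0$, the same holds for $Z_k$ at every fixed $t>0$.

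For continuous $f$ on $\D_k$, put $Q_tf(z)=\E_zf(Z_k(t))$. We have shown that
\begin{equation}\label{eq:cc}
(\tK^\bullet_{k,n})^{r_n}f(z_n)\to Q_tf(z)\quad\text{whenever }z_n\to z\in\D_k^\circ\text{ and }r_n/n^2\to t>0.
\end{equation}
Take $0\le t_1<\dots<t_p$ and a continuous function $\Phi$ on $\D_k^p$. With $r_n=\lfloor n^2(t_p+t)\rfloor-\lfloor n^2t_p\rfloor$, the Markov property of the decorated chain gives
\[
\E\big[\Phi\big((Z^n(t_i))_{i\le p}\big)f(Z^n(t_p+t))\big]
=\E\big[\Phi\big((Z^n(t_i))_{i\le p}\big)(\tK^\bullet_{k,n})^{r_n}f(Z^n(t_p))\big].
\]
Since $Z_k(t_p)\in\D_k^\circ$ almost surely, Skorokhod's representation theorem and~\eqref{eq:cc} let us pass to the limit on both sides. Hence $Z_k$ is Markovian with transition operators $Q_t$.

The same passage to the limit applies to the stationary chains. It shows that $Z_k^*$ is Markovian with the same transition operators. The remaining assertions now follow from Lemma~\ref{lem:stat}.
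\end{proof}

\end{document}
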